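# A Short Proof of Long-Time Accuracy for Ensemble Kalman Filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanz-Alonso and Waniorek proved that square-root ensemble Kalman filters track partially observed dissipative systems over long times, with error of the order of the observation noise plus the error of the forecast model. This paper gives a short, self-contained proof. One operator identity compares the Kalman update with direct insertion of the data, and one Gaussian integration by parts controls the difference. No mean-field filter or smallest-eigenvalue estimate is needed. The proof also weakens the hypotheses: any positive inflation suffices, and with $k$ observed components the required ensemble size drops from $6k$ to $k+2$, which is optimal.

## 1. Introduction

A filter estimates the current state of a dynamical system from the incomplete, noisy measurements collected so far. The ensemble Kalman filter [5] does this with a small set of particles, whose empirical covariance determines how each measurement corrects the forecast. Sanz-Alonso and Waniorek [12, Theorems 2.2 and 2.8] showed that its error remains small over an infinite horizon when the dynamics contract the unobserved directions. Their result applies to Lorenz models and the two-dimensional Navier–Stokes equations, and allows the forecasts to come from a machine-learned surrogate.

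Their proof introduces two mean-field filters and links the ensemble to the signal through four intermediate theorems. It shows that large inflation makes the Kalman gain close, in operator norm, to the gain that overwrites the observed components with the data. The difference between these gains enters the contraction factor of the error. To control it, they adapt Mourtada's PAC-Bayesian bound on the smallest eigenvalue of a sample covariance [9].

The observation behind this paper is that this difference need not enter the contraction factor. Its effect on the estimate is at most the ensemble spread times the normalized innovation. The spread is already of the order of the desired error. It therefore suffices to bound the mean of the normalized innovation by a constant of any size, and this reduces to the distance from one Gaussian vector to a subspace.

### 1.1. Related work

**Filter accuracy.** Hayden, Olson and Titi [6] analyzed direct insertion for the Lorenz-63 and Navier–Stokes equations. Sanz-Alonso and Stuart [11] treated noisy data using the squeezing condition, weighted norm and projection that appear below. Our final error recursion is of the type used in these works.

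**Ensemble Kalman filters.** Accuracy under complete observations was established in [7, 15], and under partial observations in continuous time in [3]. Takeda [14] gives a direct analysis of the perturbed-observation filter for the partially observed Lorenz-96 model. There the inflation is deterministic and sufficiently large, and the particles are assumed to remain in the absorbing ball. Cheng, Sanz-Alonso and Waniorek [4] obtain time-uniform bounds without inflation for linear-Gaussian models. These results do not cover the setting of [12], and we know of no other proof of its main theorems.

**Surrogate models.** Related guarantees with learned dynamics are given in [1] for 3DVar and in [8] for nudging.

**Sources of the ingredients.** The identity in Lemma 3.1 is the classical completion of squares behind the Joseph form of the covariance update; see [2]. Lemma 3.2 reproves, in one recursion, the spread estimates of [12, Lemmas 3.1 and 4.1], and its idea comes from there. Lemma 3.3 combines the independence of a Gaussian sample's mean and covariance, the row-distance argument used by Sankar, Spielman and Teng [10], and Stein's integration by parts [13]. Our contribution is the way these tools are combined.

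### 1.2. Main contributions and outline

- Section 2 states Theorems 2.2 and 2.5, which contain the two main theorems of [12].
- Section 3 proves both at once, using no result from [12].
- Section 4 shows that the ensemble size $k+2$ cannot be lowered. It is not needed for the main proof.
- Section 5 closes with a summary and an open question.

## 2. Main results

### 2.1. Long-time accuracy of ensemble Kalman filters

#### 2.1.1. Set-up

Let $(\mathcal H,\|\cdot\|)$ be a real separable Hilbert space, and write $|\cdot|$ for Euclidean norms. Starting from a fixed, unknown $u_0\in\mathcal H$, the signal and data satisfy

$$u_j=\Psi(u_{j-1}),\qquad y_j=Hu_j+\varepsilon\eta_j,\qquad j\ge1.$$

Here $\varepsilon>0$, and $H:\mathcal H\to\mathbb R^k$ is a bounded linear map with $HH^*=I_k$. The $\eta_j$ are independent and centered with covariance $R$, and need not be Gaussian. For a fixed $\beta\ge0$, set

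$$P=H^*H,\qquad P^\perp=I-P,\qquad V(u)=\bigl(\|u\|^2+\beta\|Pu\|^2\bigr)^{1/2}.$$

**Assumption 2.1.** There are $r>0$ and $\alpha\in(0,1)$ with the following properties.

- *(Absorbing ball)* Every orbit of $\Psi$ enters $\mathcal B=\{u:\|u\|\le r\}$, and $\Psi(\mathcal B)\subset\mathcal B$.
- *(Squeezing)* For all $u,v\in\mathcal B$, we have $V^2\bigl(P^\perp(\Psi(u)-\Psi(v))\bigr)\le\alpha V^2(u-v)$.

This is [12, Assumption 2.1] without its Lipschitz condition.

#### 2.1.2. Square-root ensemble Kalman filter

Let $\Pi$ be the nearest-point projection onto $\mathcal B$ in the Hilbert norm $V$. Fix an ensemble size $N$ and an inflation parameter $a>0$. As usual, all maps are measurable, and the initial particles, inflation variables and observation errors are mutually independent.

**Algorithm 2.1.** Draw $u_0^{(1)},\dots,u_0^{(N)}$ from $\mathcal N(m_0,C_0)$. For $j\ge1$, perform two steps.

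1. *Prediction.* Draw $\xi_j^{(n)}\sim\mathcal N(0,aP)$ and set
$$v_j^{(n)}=\Psi\bigl(\Pi u_{j-1}^{(n)}\bigr)+\xi_j^{(n)},\qquad \widehat\mu_j=\frac1N\sum_{n=1}^N v_j^{(n)},$$
$$\widehat\Sigma_j=\frac1N\sum_{n=1}^N\bigl(v_j^{(n)}-\widehat\mu_j\bigr)\otimes\bigl(v_j^{(n)}-\widehat\mu_j\bigr).$$

2. *Analysis.* Set $T_j=H\widehat\Sigma_jH^*+\varepsilon^2R$ and $K_j=\widehat\Sigma_jH^*T_j^{-1}$. Transform the predicted particles into an ensemble $\mathsf U_j=\{u_j^{(n)}\}_{n=1}^N$ satisfying
$$\widehat m_j:=\frac1N\sum_{n=1}^N u_j^{(n)}=\widehat\mu_j+K_j(y_j-H\widehat\mu_j),$$
$$\widehat C_j:=\frac1{N-1}\sum_{n=1}^N\bigl(u_j^{(n)}-\widehat m_j\bigr)\otimes\bigl(u_j^{(n)}-\widehat m_j\bigr)=(I-K_jH)\widehat\Sigma_j.$$

Any transformation that produces these two moments is allowed.

**Theorem 2.2.** *Let Assumption 2.1 hold and let $N\ge k+2$. For every $a>0$ there is a constant $\mathsf C$, independent of $\varepsilon$, such that*

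$$\limsup_{j\to\infty}\mathbb E\|\widehat m_j-u_j\|\le\mathsf C\varepsilon.$$

**Remark 2.3.** Since $6k\ge k+2$, this contains [12, Theorem 2.2], which requires $N\ge6k$ and $a$ sufficiently large. The displayed definition of the filter in [12] has $\varepsilon R$ and $y_{j+1}$ where the proofs there use $\varepsilon^2R$ and $y_j$. We regard these as misprints and follow the proofs.

### 2.2. Long-time accuracy with surrogate models

Now run Algorithm 2.1 with a surrogate $\Psi^s$ in place of $\Psi$, and denote the analysis means by $\widehat m_j^s$. The signal still evolves under $\Psi$.

**Assumption 2.4.** There are $\kappa,\delta\ge0$ such that, for all $u\in\mathcal B$,

$$\|\Psi^s(u)-\Psi(u)\|\le\kappa,\qquad \bigl\|P^\perp\bigl(\Psi^s(u)-\Psi(u)\bigr)\bigr\|\le\delta.$$

This is [12, Assumption 2.7], again without the Lipschitz condition.

**Theorem 2.5.** *Let Assumptions 2.1 and 2.4 hold and let $N\ge k+2$. For every $a>0$,*

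$$\limsup_{j\to\infty}\mathbb E\|\widehat m_j^s-u_j\|\le\frac{1+M}{(1-\sqrt\alpha)^2}\Bigl(\varepsilon\sqrt{(1+\beta)\operatorname{Tr}R}+\delta\Bigr),$$

*where*

$$M=\sqrt k+c_{N,k}\left(\frac{2r+\kappa}{\sqrt a}+\sqrt{\frac kN}\right),\qquad c_{N,k}=\frac{\sqrt{N(N-k)}}{N-k-1}.$$

The constant $M$ depends on neither $\varepsilon$ nor $\delta$, so this gives the bound $\mathsf C^s(\varepsilon+\delta)$ of [12, Theorem 2.8]. Theorem 2.2 is the case $\Psi^s=\Psi$, $\kappa=\delta=0$.

## 3. Filter accuracy via direct insertion

This section proves Theorem 2.5. We omit the superscript $s$ from the output of the filter and write

$$\theta=\sqrt\alpha,\qquad \sigma=\varepsilon\sqrt{(1+\beta)\operatorname{Tr}R}.$$

Projection onto a closed convex set is nonexpansive, and $V=\|\cdot\|$ on the range of $P^\perp$. Squeezing therefore gives

$$\bigl\|P^\perp\bigl(\Psi(\Pi u)-\Psi(\Pi v)\bigr)\bigr\|\le\theta V(u-v)\qquad\text{for all }u,v\in\mathcal H.\tag{3.1}$$

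Define the *spread* and the *normalized innovation* by

$$s_j=\bigl(\operatorname{Tr}(P^\perp\widehat\Sigma_jP^\perp)+\sigma^2\bigr)^{1/2},\qquad \rho_j=\bigl|T_j^{-1/2}(y_j-H\widehat\mu_j)\bigr|.$$

The matrix $T_j$ is almost surely invertible even when $R$ is singular; see Lemma 3.3.

The first lemma compares the analysis with the direct insertion estimate $P^\perp\widehat\mu_j+H^*y_j$.

**Lemma 3.1.** *For every $j\ge1$, almost surely,*

$$\frac1{N-1}\sum_{n=1}^NV^2\bigl(u_j^{(n)}-\widehat m_j\bigr)\le s_j^2,\qquad V\bigl(\widehat m_j-P^\perp\widehat\mu_j-H^*y_j\bigr)\le s_j\rho_j.$$

*Proof.* Drop the index $j$ and put $G=(K-H^*)T^{1/2}$. Since $KT=\widehat\Sigma H^*$,

$$GG^*=KH\widehat\Sigma-\widehat\Sigma P-P\widehat\Sigma+P\widehat\Sigma P+\varepsilon^2H^*RH.$$

Adding $\widehat C=\widehat\Sigma-KH\widehat\Sigma$ gives the identity of finite-rank operators

$$\widehat C+GG^*=P^\perp\widehat\Sigma P^\perp+\varepsilon^2H^*RH.\tag{3.2}$$

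Multiply by $I+\beta P$ and take traces, using $\operatorname{Tr}\bigl((I+\beta P)(x\otimes x)\bigr)=V^2(x)$. With $e_1,\dots,e_k$ the standard basis of $\mathbb R^k$, we obtain

$$\frac1{N-1}\sum_{n=1}^NV^2\bigl(u^{(n)}-\widehat m\bigr)+\sum_{i=1}^kV^2(Ge_i)=s^2.$$

This proves the first claim. By the triangle and Cauchy–Schwarz inequalities, it also gives $V(Gz)\le s|z|$ for all $z\in\mathbb R^k$. The second claim follows because

$$\widehat m-P^\perp\widehat\mu-H^*y=(K-H^*)(y-H\widehat\mu)=GT^{-1/2}(y-H\widehat\mu).\qquad\square$$

The next lemma bounds both the spread and the bias caused by averaging nonlinear forecasts.

**Lemma 3.2.** *Let $b_j=2r\theta^{j-1}+(\sigma+\delta)/(1-\theta)$. For every $j\ge1$, almost surely,*

$$s_j\le b_j,\qquad \bigl\|P^\perp\bigl(\widehat\mu_j-\Psi(\Pi\widehat m_{j-1})\bigr)\bigr\|\le b_j-\sigma.$$

*Proof.* Define $q_j\ge0$ by the bias–variance decomposition

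$$\begin{aligned}q_j^2&:=\frac1N\sum_{n=1}^N\bigl\|P^\perp\bigl(v_j^{(n)}-\Psi(\Pi\widehat m_{j-1})\bigr)\bigr\|^2\\&=\operatorname{Tr}(P^\perp\widehat\Sigma_jP^\perp)+\bigl\|P^\perp\bigl(\widehat\mu_j-\Psi(\Pi\widehat m_{j-1})\bigr)\bigr\|^2.\end{aligned}$$

Then $s_j\le q_j+\sigma$, and both claims follow once we show $q_j+\sigma\le b_j$.

Since $P^\perp\xi_j^{(n)}=0$, Assumption 2.4 gives

$$\bigl\|P^\perp\bigl(v_j^{(n)}-\Psi(\Pi\widehat m_{j-1})\bigr)\bigr\|\le\delta+\bigl\|P^\perp\bigl(\Psi(\Pi u_{j-1}^{(n)})-\Psi(\Pi\widehat m_{j-1})\bigr)\bigr\|.$$

The last norm is at most $2r$, so $q_1+\sigma\le b_1$. By (3.1), it is also at most $\theta V(u_{j-1}^{(n)}-\widehat m_{j-1})$. For $j\ge2$, Minkowski's inequality, Lemma 3.1 and induction now yield

$$q_j+\sigma\le\theta s_{j-1}+\delta+\sigma\le\theta b_{j-1}+\delta+\sigma=b_j.\qquad\square$$

*Proof of Theorem 2.5.* Choose $j_0\ge1$ such that $u_j\in\mathcal B$ for all $j\ge j_0$. For these $j$, Lemma 3.3 below gives $\mathbb E\rho_j\le M$. Let $\mathcal E_j=\mathbb EV(\widehat m_j-u_j)$, and write

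$$\widehat m_j-u_j=P^\perp(\widehat\mu_j-u_j)+\varepsilon H^*\eta_j+\bigl(\widehat m_j-P^\perp\widehat\mu_j-H^*y_j\bigr).$$

The middle term satisfies $\mathbb EV^2(\varepsilon H^*\eta_j)=\sigma^2$. The last has $V$-norm at most $b_j\rho_j$ by Lemmas 3.1 and 3.2. Hence

$$\mathcal E_j\le\mathbb E\|P^\perp(\widehat\mu_j-u_j)\|+\sigma+Mb_j,\qquad j\ge j_0.\tag{3.3}$$

In particular, $(\mathcal E_j)_{j\ge j_0}$ is bounded, because $\|P^\perp(\widehat\mu_j-u_j)\|\le2r+\delta$.

For $j>j_0$ we have $u_j=\Psi(\Pi u_{j-1})$, so Lemma 3.2 and (3.1) give

$$\|P^\perp(\widehat\mu_j-u_j)\|\le b_j-\sigma+\theta V(\widehat m_{j-1}-u_{j-1}).$$

Substituting into (3.3),

$$\mathcal E_j\le\theta\,\mathcal E_{j-1}+(1+M)b_j.$$

Since $b_j\to(\sigma+\delta)/(1-\theta)$, taking upper limits gives

$$\limsup_{j\to\infty}\mathcal E_j\le\frac{(1+M)(\sigma+\delta)}{(1-\theta)^2}.$$

The theorem follows from $\|\cdot\|\le V$. $\square$

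It remains to bound the normalized innovation. The proof does not use the preceding lemmas.

**Lemma 3.3.** *Let $N\ge k+2$ and $j\ge1$. Then $T_j$ is almost surely invertible. If $u_j\in\mathcal B$, then $\mathbb E\rho_j\le M$.*

*Proof.* Condition throughout on $\mathsf U_{j-1}$. The vectors $Hv_j^{(n)}$ are then independent Gaussians with covariance $aI_k$ and means of norm at most $r+\kappa$. Their empirical covariance is $S=H\widehat\Sigma_jH^*$. We first show that $S$ is almost surely invertible and that

$$\mathbb E|S^{-1/2}h|\le\frac{c_{N,k}}{\sqrt a}\,|h|\qquad\text{for each fixed }h\in\mathbb R^k.\tag{3.4}$$

Choose orthonormal coordinates in which $h=|h|e_1$. Let $X_i\in\mathbb R^N$ list the $i$th coordinates of $Hv_j^{(1)},\dots,Hv_j^{(N)}$, and let $\mathbf 1=(1,\dots,1)$. The $X_i$ are independent Gaussians with covariance $aI_N$, so $\mathbf 1,X_1,\dots,X_k$ are almost surely linearly independent.

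The matrix $NS$ is the Gram matrix of the projections of the $X_i$ onto $\mathbf 1^\perp$. It is thus invertible, and so is $T_j\succeq S$. The Schur complement formula for $(S^{-1})_{11}$ gives

$$|S^{-1/2}h|=\frac{\sqrt N\,|h|}{D},\qquad D=\operatorname{dist}\bigl(X_1,\operatorname{span}\{\mathbf 1,X_2,\dots,X_k\}\bigr).$$

Put $p=N-k\ge2$. Given $X_2,\dots,X_k$, the variable $D/\sqrt a$ has the law of $|g+z|$, where $g\sim\mathcal N(0,I_p)$ and $z\in\mathbb R^p$ is fixed. For $\tau>0$, the smooth vector field $f(x)=x(|x|^2+\tau)^{-1/2}$ satisfies $|f|\le1$ and $\operatorname{div}f(x)\ge(p-1)(|x|^2+\tau)^{-1/2}$. Gaussian integration by parts yields

$$(p-1)\,\mathbb E\bigl[(|g+z|^2+\tau)^{-1/2}\bigr]\le\mathbb E\operatorname{div}f(g+z)=\mathbb E\langle g,f(g+z)\rangle\le\sqrt p.$$

Letting $\tau\downarrow0$ gives $\mathbb E[1/D]\le\sqrt p/\bigl((p-1)\sqrt a\bigr)$, which proves (3.4).

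The mean $H\widehat\mu_j$ and the deviations $H(v_j^{(n)}-\widehat\mu_j)$ are jointly Gaussian, and the mean is uncorrelated with each deviation. Thus $h=H(u_j-\widehat\mu_j)$ is independent of $S$. If $u_j\in\mathcal B$, then $\mathbb E|h|\le2r+\kappa+\sqrt{ak/N}$. Using $T_j\succeq S$ and (3.4),

$$\mathbb E|T_j^{-1/2}h|\le\mathbb E|S^{-1/2}h|\le c_{N,k}\left(\frac{2r+\kappa}{\sqrt a}+\sqrt{\frac kN}\right).$$

Finally, $\eta_j$ is independent of $T_j$, and $T_j\succeq\varepsilon^2R$, so

$$\mathbb E|T_j^{-1/2}\varepsilon\eta_j|^2=\mathbb E\operatorname{Tr}\bigl(T_j^{-1/2}\varepsilon^2R\,T_j^{-1/2}\bigr)\le k.$$

Since $y_j-H\widehat\mu_j=h+\varepsilon\eta_j$, the triangle inequality gives $\mathbb E\rho_j\le M$. The bound does not depend on $\mathsf U_{j-1}$, so it also holds unconditionally. $\square$

This completes the proof of both theorems.

**Remark 3.4 (Large inflation).** The whole innovation $y_j-H\widehat\mu_j$ is conditionally independent of $S$, so (3.4) also applies to it directly. If $N\ge6k$ and $\sqrt a\ge2r+\kappa+\varepsilon\sqrt{\operatorname{Tr}R}$, this gives

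$$\mathbb E\rho_j\le\tfrac54\sqrt{\tfrac65}\,\bigl(1+6^{-1/2}\bigr)<2.$$

In this regime, the factor $1+M$ in Theorem 2.5 can be replaced by $3$.

**Remark 3.5 (Normalization).** Algorithm 2.1 uses the covariance normalizations printed in [12]. If both covariances use $1/N$, replace $N-1$ by $N$ in Lemma 3.1; nothing else changes. If both use $1/(N-1)$, define $q_j$ with that factor too. Then $r$ and $\delta$ in $b_j$ are multiplied by $\sqrt{N/(N-1)}$, while $S$ only increases. Both theorems remain valid, with $\delta$ multiplied by this factor.

## 4. Optimality of the ensemble size

The condition $N\ge k+2$ was used only in Lemma 3.3. A linear example shows that it is needed.

**Proposition 4.1.** *Let $\mathcal H=\mathbb R^k\times\mathbb R$, $H(x,z)=x$, $\Psi(x,z)=(0,x_1/2)$, $u_0=0$ and $R=I_k$. Assumption 2.1 holds with $r=1$, $\beta=0$ and $\alpha=1/4$. If $2\le N\le k+1$, the conclusion of Theorem 2.2 fails for every $a>0$.*

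*Proof.* The assumption holds because $\Psi$ is linear with norm $1/2$. We have $u_j=0$ and $Hv_j^{(n)}=H\xi_j^{(n)}$.

Let $X_j$ be the matrix with columns $H(v_j^{(n)}-\widehat\mu_j)$, and let $Z_j$ list the last coordinates of the $v_j^{(n)}-\widehat\mu_j$. The vector $Z_j$ and the rows of $X_j$ lie in $\mathbf 1^\perp$, which we identify isometrically with $\mathbb R^{N-1}$. Then $X_j$ is a $k\times(N-1)$ matrix of independent $\mathcal N(0,a)$ entries. Write $S_j=X_jX_j^*/N$.

The variables $\mathsf U_{j-1}$, $X_j$, $\eta_j$ and $H\widehat\mu_j\sim\mathcal N(0,aI_k/N)$ are independent. Both $Z_j$ and $P^\perp\widehat\mu_j$ are determined by $\mathsf U_{j-1}$.

If $N\le k$, choose a unit vector $w\in\ker S_j$ as a function of $X_j$. Then $\langle w,H\widehat m_j\rangle=\langle w,H\widehat\mu_j\rangle\sim\mathcal N(0,a/N)$, so the error does not tend to zero with $\varepsilon$.

Now let $N=k+1$. The last row of $K_j$ is the transpose of $w_j=(X_jX_j^*+N\varepsilon^2I)^{-1}X_jZ_j$. Given $\mathsf U_{j-1}$, $X_j$ and $\eta_j$, the last coordinate of $\widehat m_j$ is Gaussian with variance $a|w_j|^2/N$. The mean absolute value of a Gaussian is at least half its standard deviation. By rotational invariance of $X_j$,

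$$\mathbb E\|\widehat m_j\|\ge\tfrac12\sqrt{a/N}\;\varphi(\varepsilon)\,\mathbb E|Z_j|,\qquad \varphi(\varepsilon)=\mathbb E\bigl|(X_1X_1^*+N\varepsilon^2I)^{-1}X_1e_1\bigr|.\tag{4.1}$$

As $\varepsilon\to0$, the integrand in $\varphi$ tends to $|(X_1^*)^{-1}e_1|$. This is the reciprocal of the distance from the first column of $X_1$ to the span of the others. That distance has the law of $|\mathcal N(0,a)|$, whose reciprocal has infinite mean. Fatou's lemma gives $\varphi(\varepsilon)\to\infty$.

Suppose that the conclusion of Theorem 2.2 holds. Lemmas 3.1 and 3.2 still apply, since $T_j\succeq\varepsilon^2I$. They place every particle within $O(\varepsilon)$ of the ensemble mean for large $j$. By Markov's inequality, $\mathsf U_{j-1}\subset\mathcal B$ with probability at least $3/4$ when $\varepsilon$ is small and $j$ is large. Also, $S_{j-1}$ is almost surely positive definite and its law depends on neither $j$ nor $\varepsilon$. Thus $S_{j-1}\succeq\varepsilon^2I$ with probability at least $3/4$ for small $\varepsilon$.

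On the intersection of these events,

$$H\widehat C_{j-1}H^*=\varepsilon^2S_{j-1}(S_{j-1}+\varepsilon^2I)^{-1}\succeq\tfrac12\varepsilon^2I,\qquad |Z_j|^2=\tfrac{N-1}4(\widehat C_{j-1})_{11}\ge\tfrac18\varepsilon^2.$$

Hence $\mathbb E|Z_j|\ge\varepsilon/6$. Now (4.1) forces $\mathsf C\ge\frac1{12}\sqrt{a/N}\,\varphi(\varepsilon)$ for all small $\varepsilon$, a contradiction. $\square$

## 5. Conclusions

Under the squeezing condition, the square-root ensemble Kalman filter is direct insertion plus an additive error. Identity (3.2) bounds that error by the spread times the normalized innovation. Squeezing makes the first factor of order $\varepsilon+\delta$, and any positive inflation keeps the second bounded in mean once $N\ge k+2$. These facts give both main theorems of [12].

The argument relies on the inflation being confined to the observed subspace, and it treats the Kalman correction of the unobserved components only as an error. It would be useful to know when that correction yields accuracy for nonlinear systems on which direct insertion fails.
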